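\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Chow rings generated by Chern classes]{Classifying spaces whose Chow rings are generated by Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be any prime. We determine all connected complex linear algebraic groups for which Chern classes of representations generate the $p$-local Chow ring of the classifying space. The answer for Brown-Peterson cohomology is the same.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G$ be a connected reductive group over $\C$. We write its derived group as $G'=\tG/C$, where $\tG$ is simply-connected and $C$ is a finite central subgroup, and we write $C_{(2)}$ for the Sylow $2$-subgroup of $C$. We say that $G$ has $p$-torsion if its integral homology does. Representations of $G$ have Chern classes in Totaro's Chow ring $CH^*(BG)$ \cite{To1}, in ordinary cohomology and in the Brown-Peterson cohomology $BP^*(BG)$. In each theory they generate a subalgebra over the coefficient ring, the Chern subring. We ask when it is the whole ring. Since $BP^*(BG)$ contains power series, we say that it is generated by Chern classes if the Chern subring is dense for the skeletal filtration. A unipotent radical changes neither these rings nor their Chern subrings, so the reductive case covers all connected linear algebraic groups.

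The Chow ring is generated by Chern classes for $SL_n$, $Sp_{2n}$, $SO_{2n+1}$, $SO_4$ and $G_2$, by work of Totaro \cite{To1} and Pandharipande \cite{Pa}. Field \cite{Fi} showed that this fails for $SO_{2n}$ with $n\geq 3$, and Guillot \cite{Gui} showed that it fails for $\Spin_7$ at $p=2$. For $PGL_p$ with $p$ odd, the failure was found by Kono and Yagita \cite{Ko-Ya} and Vezzosi \cite{Ve} when $p=3$, in $BP$ and in the Chow ring respectively, and by Targa \cite{Ta} in general. Kameko and Yagita \cite{Ka-Ya} treated $PGL_p$ together with the simply-connected groups having odd $p$-torsion. For these groups they found an algebraic class $x$ such that $x^a$ lies outside the Chern subring whenever $p-1\nmid a$. Gu \cite{Gu1}, \cite{Gu2} then did the same for $PGL_n$ and every odd prime divisor of $n$.

Our main result answers the question for all $G$ and all $p$.

\begin{thm}\label{Theorem:main}
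For a connected reductive group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item $CH^*(BG)_{(p)}$ is generated by Chern classes.
\item $BP^*(BG)$ is generated by Chern classes.
\item Either $p=2$ and $\tG/C_{(2)}$ is a direct product of groups from the list
\begin{equation}\label{list}
SL_n,\quad Sp_{2n},\quad SO_{2n+1},\quad SO_4,\quad G_2, \tag{$*$}
\end{equation}
or $p$ is odd, $p$ does not divide $|C|$, and every simple factor of $\tG$ satisfies the bound in the following table.
\end{enumerate}
\[
\begin{array}{c|c|c|c|c|c}
A_n,\ B_n,\ C_n,\ G_2 & D_n\ (n\geq 4) & F_4 & E_6 & E_7 & E_8\\ \hline
p\geq 3 & p\geq n & p\geq 7 & p\geq 11 & p\geq 13 & p\geq 23
\end{array}
\]
\end{thm}

For example, Chern classes generate $CH^*(BPGL_n)_{(p)}$ exactly when $p\nmid n$ or $n=p=2$. They do not generate $CH^*(BE_8)_{(p)}$ for $p=7,11,13,17,19$, although $E_8$ has no torsion at these primes. The entry for $D_n$ is essentially due to Field; it shows that the remark on spin groups in the introduction of \cite{Ka-Ya} needs a restriction on $p$. The equivalence of (1) and (2) is what Totaro's conjectural comparison of the Chow ring with $BP^*(BG)\otimes_{BP^*}\Z_{(p)}$ predicts. We do not use that conjecture.

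Two homomorphisms $\phi_0,\phi_1\colon A\to G$ are \emph{element-conjugate} if $\phi_0(a)$ is conjugate to $\phi_1(a)$ for each $a\in A$. Following Larsen \cite{Lar}, a Lie group is \emph{acceptable} if element-conjugate homomorphisms from a finite group to it are always conjugate. Yu \cite{Yu} proved that a compact connected Lie group is acceptable if and only if its derived group is a product of compact forms of the groups \eqref{list}. Condition (3) holds at every prime exactly when $G'$ is a product of the groups \eqref{list}. Hence Theorem~\ref{Theorem:main} gives the following integral statement.

\begin{cor}
The ring $CH^*(BG)$ is generated by Chern classes if and only if $G'$ is a direct product of groups from \eqref{list}, that is, if and only if a maximal compact subgroup of $G$ is acceptable.
\end{cor}

Along the way we extend the classes of Kameko, Yagita and Gu to every group with odd torsion.

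\begin{thm}\label{Theorem:odd}
Suppose that $p$ is odd and that $G$ has $p$-torsion. Put $n=2$ if $p$ divides $|C|$, and $n=3$ otherwise. There is a class $x\in H^*(BG;\Z/p)$, coming from $CH^{(p^n-1)/(p-1)}(BG)$, such that $x^a$ lies outside the Chern subring of $H^*(BG;\Z/p)$ whenever $p-1\nmid a$.
\end{thm}

The main new ingredient is Proposition~\ref{Proposition:key}: if (1) or (2) holds, then element-conjugate homomorphisms from any finite abelian $p$-group to $G$ are conjugate. It can be applied without knowing the Chow ring. For elementary abelian groups and mod $p$ cohomology, the link between element-conjugacy and the Chern subring is due to Green and Leary \cite{Gr-Le}. For finite $G$ and Morava $E$-theory there is a related obstruction coming from the character theory of Hopkins, Kuhn and Ravenel \cite{H-K-R}; see Strickland \cite{St}. The group theory that we need at $p=2$ is modelled on \cite{Yu}.

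In \S2 we prove Proposition~\ref{Proposition:key}. In \S3 we treat groups without $p$-torsion, and in \S4 we prove Theorem~\ref{Theorem:odd}. In \S5 we show that (3) is necessary at $p=2$. In \S6 we show that it is sufficient and complete the proof of Theorem~\ref{Theorem:main}.

\section{Chern classes and finite abelian $p$-groups}

In this section $G$ is any complex linear algebraic group, possibly disconnected.

We first fix approximations to $BG$. Choose a faithful representation $V=\C^N$, let $U_n$ be the variety of $N\times n$ matrices of rank $N$, and put $X_n=U_n/G$. For a $G$-variety $Y$, put $Y_n=(Y\times U_n)/G$. The variety $X_n$ is smooth and quasi-projective, and the connectivity of $X_n\to BG$ tends to infinity with $n$. The map $CH^*(BG)\to CH^*(X_n)$ is onto, and it is bijective in any given degree for large $n$. The ring $BP^*(BG)$ is generated by Chern classes if and only if, for every $n$, its image in $BP^*(X_n)$ is generated by Chern classes as a $BP^*$-algebra.

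For a smooth quasi-projective variety $X$, let $\Omega^*(X)$ be its algebraic cobordism \cite{Le-Mo}. We call a class in $BP^*(X)$ \emph{algebraic} if it is in the image of
\[
\Omega^*(X)_{(p)}\to MU^{2*}(X)_{(p)}\to BP^{2*}(X).
\]
This map is compatible with pull-backs, projective push-forwards and Chern classes.

\begin{lemma}\label{Lemma:LM}
If the Chern classes of some algebraic vector bundles on $X$ generate $CH^*(X)_{(p)}$, then every algebraic class in $BP^*(X)$ is a polynomial over $BP^*$ in the Chern classes of these bundles.
\end{lemma}

\begin{proof}
Levine and Morel \cite{Le-Mo} proved that $\Omega^*(X)/\mathbb{L}^{<0}\Omega^*(X)=CH^*(X)$, where $\mathbb{L}$ is the Lazard ring. Since $\Omega^i(X)=0$ for $i>\dim X$, descending induction on the degree shows that the given Chern classes generate $\Omega^*(X)_{(p)}$ as an $\mathbb{L}_{(p)}$-algebra.
\end{proof}

The next lemma is a standard application of the method of \cite{H-K-R}.

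\begin{lemma}\label{Lemma:euler}
Let $A$ be a finite abelian $p$-group and let $\nu$ be a representation of $A$ with no trivial summand. The Euler class $e(\nu)\in BP^*(BA)$ is non-zero on some finite skeleton of $BA$.
\end{lemma}

\begin{proof}
We may assume $A=\prod_{i=1}^r\Z/p^{n_i}$ with $r\geq1$. By Landweber \cite{La1},
\[
BP^*(BA)=BP^*[[t_1,\dots,t_r]]/([p^{n_1}](t_1),\dots,[p^{n_r}](t_r)),
\]
and this ring is the inverse limit of the $BP$-cohomology of the skeleta. Map $BP^*$ to $\Z_p$ by sending $v_r$ to $1$ and the other $v_i$, $i\geq1$, to $0$. The resulting formal group has height $r$, so its $p$-power torsion points form a group $(\mathbb{Q}_p/\Z_p)^r$. Embed the character group of $A$ in this group. Evaluation of power series then gives a ring homomorphism from $BP^*(BA)$ to a finite extension of $\mathbb{Q}_p$, which sends $c_1(\chi)$ to the point attached to the character $\chi$. That point is non-zero for $\chi\neq1$. So $e(\nu)$ is sent to a product of non-zero elements of a field.
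\end{proof}

\begin{prop}\label{Proposition:key}
Suppose that $CH^*(BG)_{(p)}$ or $BP^*(BG)$ is generated by Chern classes. Then any two element-conjugate homomorphisms $\phi_0,\phi_1$ from a finite abelian $p$-group $A$ to $G$ are conjugate.
\end{prop}

\begin{proof}
Suppose that they are not conjugate. We construct an algebraic cycle that separates them.

For every representation $\rho$ of $G$, the representations $\rho\phi_0$ and $\rho\phi_1$ have the same character and so are isomorphic. In particular both actions of $A$ on $V$ are isomorphic to one sum of characters $\chi_1\oplus\dots\oplus\chi_N$. Let $Y\subset\PP(V)^N$ be the open set of ordered decompositions $V=L_1\oplus\dots\oplus L_N$ into lines. For $y\in Y$, let $\theta(y)\colon A\to GL(V)$ be the homomorphism acting by $\chi_i$ on $L_i$. This defines a map
\[
\theta\colon Y\to\mathcal{O}
\]
onto the $GL(V)$-conjugacy class $\mathcal{O}$ of $\phi_0$. It is an equivariant map of homogeneous $GL(V)$-varieties, so it is smooth. Choose $y_j\in Y$ with $\theta(y_j)=\phi_j$ for $j=0,1$. The point $y_j$ is fixed by $\phi_j(A)$.

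Since $H^1(A;\mathfrak{g})=0$ for every linear action of $A$ on the Lie algebra $\mathfrak{g}$, all $G$-orbits in $\mathrm{Hom}(A,G)$ are open, and hence closed. Thus $G\cdot\phi_0$ is a smooth closed subvariety of $\mathcal{O}$. Its preimage
\[
Z=\theta^{-1}(G\cdot\phi_0)
\]
is a smooth closed $G$-stable subvariety of $Y$ which contains $y_0$ and does not contain $y_1$. Let $\nu$ be its normal space at $y_0$, with $A$ acting through $\phi_0$. It is a quotient of $T_{\phi_0}\mathcal{O}=\mathfrak{gl}(V)/\mathfrak{gl}(V)^A$, so it has no trivial summand.

By Lemma~\ref{Lemma:euler}, there is a finite skeleton $S$ of $BA$ on which $e(\nu)\neq0$. For large $n$, both maps $B\phi_j\colon S\to BG$ factor through $X_n$ up to homotopy, and the fixed points $y_j$ lift them to maps $f_j\colon S\to Y_n$. The image of $f_0$ lies in $Z_n$ and the image of $f_1$ misses $Z_n$. So the algebraic class $[Z_n]\in BP^*(Y_n)$ satisfies
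\[
f_0^*[Z_n]=e(\nu)\neq0,\qquad f_1^*[Z_n]=0.
\]

Let $R\subset BP^*(Y_n)$ be the $BP^*$-subalgebra generated by the Chern classes of representations of $G$ and of the tautological line bundles $L_i$. The maps $f_0^*$ and $f_1^*$ agree on $R$, since $\rho\phi_0\cong\rho\phi_1$ and $f_j^*L_i=\chi_i$. We obtain a contradiction once we show $[Z_n]\in R$.

Suppose that $CH^*(BG)_{(p)}$ is generated by Chern classes. The variety $Y_n$ is open in a fibre product of projective bundles over $X_n$. Hence $CH^*(Y_n)_{(p)}$ is generated by the $c_1(L_i)$ and Chern classes of representations, and Lemma~\ref{Lemma:LM} gives $[Z_n]\in R$.

Suppose instead that $BP^*(BG)$ is generated by Chern classes. The class $[Z_n]$ is restricted from the equivariant class of $Z$ in $BP^*(Y\times_GEG)$. The space $Y\times_GEG$ is homotopy equivalent over $BG$ to the flag bundle of $V$. So its $BP$-cohomology is generated as a $BP^*(BG)$-module by finitely many monomials in the $c_1(L_i)$, and again $[Z_n]\in R$.
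\end{proof}

\section{Groups without $p$-torsion}

From now on $G$ is connected and reductive, with maximal torus $T$ and Weyl group $W$. By Borel \cite{Bo}, $G$ has $p$-torsion if and only if $p$ divides $|C|$ or a simple factor of $\tG$ has $p$-torsion. The simply-connected simple groups with odd torsion are $F_4,E_6,E_7,E_8$ at $p=3$ and $E_8$ at $p=5$. The groups $SL_n$ and $Sp_{2n}$ have no torsion.

Assume in this section that $G$ has no $p$-torsion. Then its torsion index is prime to $p$. This means that the flag variety $G/B$ carries an equivariant Chow class of codimension $\dim G/B$ and of degree prime to $p$, and it implies
\[
CH^*(BG)_{(p)}\cong H^*(BG;\Z_{(p)})\cong H^*(BT;\Z_{(p)})^W;
\]
see \cite[\S1]{To2}. This is a polynomial ring concentrated in even cohomological degrees, so the Atiyah-Hirzebruch spectral sequence for $BP^*(BG)$ collapses. Therefore each of (1) and (2) in Theorem~\ref{Theorem:main} holds if and only if $H^*(BG;\Z/p)$ is generated by Chern classes.

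\begin{lemma}\label{Lemma:cover}
The ring $H^*(BG;\Z/p)$ is generated by Chern classes if and only if the same holds for every simple factor of $\tG$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_s$ be a basis of the characters of $G$. Then $\pi_1(G)\cong\Z^s\oplus C$. The mod $p$ spectral sequence of the fibration
\begin{equation}\label{fibration}
B\tG\to BG\to K(\pi_1(G),2)\tag{$**$}
\end{equation}
lies in even degrees, and it gives
\[
H^*(B\tG;\Z/p)=H^*(BG;\Z/p)/(c_1(\lambda_1),\dots,c_1(\lambda_s)).
\]
Put $m=|C|$, which is prime to $p$. If $\rho$ is a representation of $\tG$, the Adams operation gives a virtual representation $\psi^m\rho$ of $G'$ with $c_i(\psi^m\rho)=m^ic_i(\rho)$. Every representation of $G'$ extends to $G$: for an irreducible one, extend its central character to the centre of $G$. So the Chern subring for $G$ maps onto the one for $\tG$. By induction on the degree, Chern classes generate for $G$ if and only if they generate for $\tG$. The K\"unneth formula finishes the proof.
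\end{proof}

\begin{prop}\label{Proposition:free}
Let $G$ be simply-connected and simple, without $p$-torsion, and let $p$ be odd. Then $H^*(BG;\Z/p)$ is generated by Chern classes if and only if $p$ satisfies the bound in Theorem~\ref{Theorem:main}.
\end{prop}

\begin{proof}
In types $A_n$, $B_n$, $C_n$ the Chern classes of the standard representation generate. For $G_2$, the classes $c_2$ and $c_6$ of the $7$-dimensional representation generate. For the other types, let $s_d(\rho)$ denote the sum of the $d$-th powers of the weights of a representation $\rho$. Newton's formula reads
\[
s_d(\rho)=(-1)^{d-1}d\,c_d(\rho)+(\text{an integral polynomial in }c_1(\rho),\dots,c_{d-1}(\rho)).
\]

In type $D_n$ we have $H^*(BG;\Z_{(p)})=\Z_{(p)}[q_1,\dots,q_{n-1},e]$, where $q_i$ is the $i$-th elementary symmetric function of $t_1^2,\dots,t_n^2$ and $e=t_1\cdots t_n$. The $q_i$ are Chern classes up to sign. So Chern classes generate if and only if the coefficient of $t_1\cdots t_n$ in some $c_n(\rho)$ is a unit in $\Z_{(p)}$. The lower Chern classes are polynomials in the $t_i^2$. By Newton's formula the coefficient is therefore
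\[
(-1)^{n-1}(n-1)!\sum_w w_1\cdots w_n,
\]
where $w=\sum w_it_i$ runs through the weights of $\rho$ with multiplicity. The sum lies in $\Z[1/2]$, and it is $\pm1/2$ for a half-spin representation. Hence the condition is $p\nmid(n-1)!$, that is, $p\geq n$.

For the remaining groups the polynomial generators have cohomological degree $2d$, where $d$ runs through the degrees of $W$ listed below.
\[
\begin{array}{c|l|l}
G&\text{degrees of }W&(p,d)\\ \hline
F_4&2,6,8,12&(5,8)\\
E_6&2,5,6,8,9,12&(5,8),\ (7,9)\\
E_7&2,6,8,10,12,14,18&(5,8),\ (7,10),\ (11,14)\\
E_8&2,8,12,14,18,20,24,30&(7,12),\ (11,14),\ (13,18),\ (17,20),\ (19,24)
\end{array}
\]
The last column assigns a degree $d$ to each non-torsion prime $p$ below the bound. In every case $k=d-p+1$ is positive, it is not a degree of $W$, and $p\nmid kd$. Thus $s_k(\rho)$ is decomposable in $H^*(BG;\Z/p)$ for every $\rho$. So is $\wp^1s_k(\rho)=k\,s_d(\rho)$, where $\wp^1$ is the reduced power operation. By Newton's formula $c_d(\rho)$ is decomposable. Hence the generator of degree $2d$ is not in the Chern subring.

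Now suppose that $p$ satisfies the bound. For a subvariety $Z$ of codimension $d$ in an approximation $X_n$ of $BG$, we have $c_d(\mathcal{O}_Z)=(-1)^{d-1}(d-1)![Z]$, and $K_0(X_n)$ is generated by representations; see \cite[\S3]{To1}. So the generators with $d\leq p$ lie in the Chern subring.

For $d>p$ we use the mod $p$ decompositions of Mimura and Toda \cite{Mi-To}. Let $B(2k-1,2d-1)$, with $d=k+p-1$, denote their sphere bundle over a sphere whose cohomology has generators of degrees $2k-1$ and $2d-1$ joined by $\wp^1$. At $p$, the group $G$ is a product of spheres and the following spaces.
\[
\begin{array}{l|l}
(G,p)&\text{factors}\\ \hline
(F_4,7)&B(3,15),\ B(11,23)\\
(F_4,11),\ (E_6,11)&B(3,23)\\
(E_7,13)&B(3,27),\ B(11,35)\\
(E_7,17)&B(3,35)\\
(E_8,23)&B(3,47),\ B(15,59)\\
(E_8,29)&B(3,59)
\end{array}
\]
This list accounts for all degrees $d>p$ at all primes satisfying the bound, and $k\leq p$ throughout. Cohomology suspension identifies the indecomposables of $H^*(BG;\Z/p)$ and $H^*(G;\Z/p)$, and it commutes with $\wp^1$. So each remaining generator can be taken to be $\wp^1$ of a generator with $k\leq p$. The Chern subring is stable under $\wp^1$, so it contains these generators too.
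\end{proof}

\section{Groups with odd torsion}

In this section $p$ is odd and $G$ has $p$-torsion. We prove Theorem~\ref{Theorem:odd} by the method of \cite{Ka-Ya} and \cite{Gu2}. Let $n$ be as in that theorem and put $A=(\Z/p)^n$. Write
\[
H^*(BA;\Z/p)=\Z/p[t_1,\dots,t_n]\otimes\Lambda(dt_1,\dots,dt_n),
\]
where the Milnor operations act by $Q_i(dt_j)=t_j^{p^i}$. The class
\[
e_n=Q_0\cdots Q_{n-1}(dt_1\cdots dt_n)=\pm\det\bigl(t_j^{p^{i-1}}\bigr)_{1\leq i,j\leq n}
\]
is a non-zero polynomial, and $g^*e_n=\det(g)e_n$ for $g\in GL_n(\Z/p)$.

\begin{lemma}\label{Lemma:eta}
There are a homomorphism $\eta\colon A\to G$ and a class $u\in H^{n+1}(BG;\Z)$ such that the elements $\eta(a)$, $a\neq1$, are all conjugate, and $B\eta^*(u)$ reduces to $Q_0(dt_1\cdots dt_n)$ modulo $p$.
\end{lemma}

\begin{proof}
Let $n=2$ and choose $z\in C$ of order $p$. Its non-trivial components lie in factors $SL_{pm}$ or, if $p=3$, in factors $E_6$. The centre of $E_6$ lies in the derived group $SL_3\times SL_3$ of a Levi subgroup. So $\tG$ has a subgroup $(SL_p)^k$ containing $z$, in which $z=(z_1,\dots,z_k)$ and each $z_j$ generates the centre of $SL_p$. Choose $a_j,b_j\in SL_p$ of order $p$ with commutator $z_j$. The images of $(a_j)_j$ and $(b_j)_j$ in $G$ commute and define $\eta$. For $(r,s)\neq(0,0)$ in $(\Z/p)^2$, the matrix $a_j^rb_j^s$ has $p$-th power $1$, because $p$ is odd, and it is conjugate to its product with $z_j$. Thus its eigenvalues are the $p$ distinct $p$-th roots of unity. This proves the assertion on conjugacy.

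The map $H_2(BA;\Z)=\Z/p\to H_2(BG;\Z)=\pi_1(G)$ sends a generator to the commutator $z$, so it is injective. Applying $\mathrm{Ext}(-,\Z)$, we see that $H^3(BG;\Z)$ maps onto $H^3(BA;\Z)=\Z/p$. The latter group is generated by the integral Bockstein of $dt_1dt_2$, so $u$ exists.

Let $n=3$. Then $\tG$ has an exceptional factor $E$ with $p$-torsion. By \cite[\S3]{Ka-Ya}, there is an embedding $A\subset E$ whose normalizer induces every element of $SL_3(\Z/p)$, such that a generator of $H^4(BE;\Z/p)$ restricts to $Q_0(dt_1dt_2dt_3)$. Let $\eta$ be the composite $A\to E\to G$. The conjugacy assertion holds because $SL_3(\Z/p)$ is transitive on non-zero vectors. In the fibration \eqref{fibration} the fibre is $3$-connected, and the base has no odd $\Z_{(p)}$-cohomology since $p\nmid|C|$. Hence $H^4(BG;\Z_{(p)})$ maps onto $H^4(B\tG;\Z_{(p)})$, and so onto $H^4(BE;\Z/p)$. This gives $u$.
\end{proof}

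\begin{proof}[Proof of Theorem~\ref{Theorem:odd}]
Let $X$ be a sufficiently good approximation of $BG$, and let $\mathcal{H}^i$ be the Zariski sheaf on $X$ associated with $H^i$. The rational cohomology of $BG$ is algebraic, so a non-zero multiple of $u$ vanishes on a dense open set of $X$. The sheaf $\mathcal{H}^{n+1}(\Z)$ is torsion-free by \cite[Th\'eor\`eme 3.1]{CT-Vo}, so $u$ itself vanishes on a dense open set. By the Bloch-Ogus theorem, its reduction $\bar u$ modulo $p$ has zero image under the second map of the sequence
\[
H^{n+1,n}(X,\Z/p)\to H^{n+1}(X;\Z/p)\to H^0(X,\mathcal{H}^{n+1}(\Z/p)).
\]
This sequence is exact by the Beilinson-Lichtenbaum conjecture, proved in \cite{Vo}. So $\bar u$ lifts to a motivic class $\tilde u$ of bidegree $(n+1,n)$.

The motivic operation $Q_i$ has bidegree $(2p^i-1,p^i-1)$ and realizes to the topological one. Hence $Q_1\cdots Q_{n-1}\tilde u$ lies in $H^{2d,d}(X,\Z/p)=CH^d(BG)/p$, where $d=(p^n-1)/(p-1)$. Its cycle class is $x=Q_1\cdots Q_{n-1}\bar u$, and $B\eta^*(x)=\pm e_n$.

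For every $g\in GL_n(\Z/p)$, the homomorphisms $\eta$ and $\eta g$ are element-conjugate. So $B\eta^*$ maps the Chern subring into the $GL_n(\Z/p)$-invariants. But $e_n^a$ is invariant only if $p-1$ divides $a$.
\end{proof}

If $\det(g)\neq1$, then $\eta$ and $\eta g$ pull $x$ back to different classes, so they are not conjugate. Proposition~\ref{Proposition:key} now gives the following.

\begin{prop}\label{Proposition:odd}
If $p$ is odd and $G$ has $p$-torsion, then neither $CH^*(BG)_{(p)}$ nor $BP^*(BG)$ is generated by Chern classes.
\end{prop}

\section{Element-conjugacy at the prime $2$}

We call $G$ \emph{rigid} if, whenever $\phi_+,\phi_-\colon A\to T$ are homomorphisms from a finite abelian $2$-group with $\phi_-(a)\in W\phi_+(a)$ for all $a$, there is a $w\in W$ with $\phi_-=w\phi_+$. Two homomorphisms into $T$ that are conjugate in $G$ are conjugate under $W$, by the conjugacy of maximal tori in a centralizer. So by Proposition~\ref{Proposition:key}, each of (1) and (2) at $p=2$ implies that $G$ is rigid. The aim of this section is the following result.

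\begin{prop}\label{Proposition:rigid}
If $G$ is rigid, then $\tG/C_{(2)}$ is a direct product of groups from \eqref{list}.
\end{prop}

As in \cite{Yu}, we pass to centralizers until we reach a few small groups.

\begin{lemma}\label{Lemma:heredity}
If $G$ is rigid, then so are the following groups:
\begin{enumerate}
\item $G'$ and $\tG/C_{(2)}$;
\item any connected reductive subgroup containing $T$ whose Weyl group is the pointwise stabilizer in $W$ of a finite $2$-subgroup $D\subset T$;
\item any Levi subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal torus of $G'$ is a $W$-stable subgroup of $T$, and an isogeny of odd degree is bijective on the $2$-power torsion of maximal tori. This gives (1). For (2), apply the rigidity of $G$ to the homomorphisms $A\times D\to T$, $(a,d)\mapsto\phi_\pm(a)d$. The resulting $w$ fixes $D$ pointwise. For (3), let $D$ be the $2^k$-torsion of the connected centre of the Levi subgroup, with $k$ large.
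\end{proof}

The example in part (1) of the next lemma is Yu's, which was inspired by one of Chenevier and Gan. The one in part (3) is due to Weidner \cite{We}; see also \cite{Yu}. For the group in part (2), Yu's example has a non-abelian source, and we replace it by an abelian one.

\begin{lemma}\label{Lemma:examples}
The following groups are not rigid:
\begin{enumerate}
\item $(SL_2)^m/\langle(-1,\dots,-1)\rangle$ for $m\geq3$;
\item $(SL_2)^3/\langle(-1,-1,1),(1,-1,-1)\rangle$;
\item $SO_6$ and $PSO_6$;
\item $(Sp_4\times SL_2)/\langle(-1,-1)\rangle$, $PSp_6$, $\Spin_7$ and $\Spin_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we write $t$ for $\mathrm{diag}(t,t^{-1})$ and use brackets for classes in the quotient. The Weyl group acts by inverting coordinates.

(1) Define $\phi_\pm\colon\mu_4\times\mu_4\to T$ by
\[
\phi_\pm(a,b)=[a,\dots,a,b,ab^{\pm1}].
\]
If $b^2=1$, the two values agree. If $a^2=1$, they differ by inverting the last coordinate. If $a^2=b^2=-1$, they differ by inverting all the other coordinates. Suppose that $\phi_-=w\phi_+$. At $(i,1)$ and at $(1,i)$ one of the first $m-1$ coordinates is $1$, so the equality holds for the displayed representatives. At $(i,1)$ it says that $w$ does not invert the last coordinate, and at $(1,i)$ it says that $w$ does.

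(2) Define $\phi_\pm\colon\mu_8\times\mu_4\to T$ by
\[
\phi_\pm(a,b)=[a^2,a,ab^{\pm1}].
\]
If $b^2=1$, the two values agree. Otherwise they differ by the non-trivial element $c=[-1,1,1]=[1,-1,1]=[1,1,-1]$. In that case $a^2$, $a$ or $ab$ equals $\pm i$, according as $a$ has order $8$, $4$ or at most $2$. Inverting this coordinate multiplies the value by $c$. Suppose that $\phi_-=w\phi_+$. The square of the last coordinate is a well-defined character of $T$. Evaluating it at $(a,1)$ with $a$ of order $8$, we see that $w$ does not invert the last coordinate. Then $w$ fixes $\phi_+(1,i)=[1,1,i]$, whereas $\phi_-(1,i)=c\,\phi_+(1,i)$.

(3) The Weyl group of $SO_6$ acts on $T=(\C^\times)^3$ by permutations and even numbers of inversions. Define $\phi_\pm(a,b)=(a,b,(ab)^{\pm1})$ on $\mu_4\times\mu_4$. One of $a$, $b$, $ab$ is $\pm1$, so the two values are always in one $W$-orbit. We show that $\phi_+$ and $\phi_-$ are not $W$-conjugate even in $PSO_6$. Otherwise $w\phi_+=\varepsilon\phi_-$ for a homomorphism $\varepsilon$ to the centre $\{\pm1\}$. On $\mu_2\times\mu_2$, the character $\varepsilon$ is trivial and the characters $a$, $b$, $ab$ are distinct. So $w$ involves no permutation. Evaluation at $(i,1)$ and $(1,i)$ now shows that $\varepsilon=1$ and that $w$ inverts only the third coordinate. This is impossible.

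(4) The first two groups contain the group in (1) with $m=3$ as a subgroup of maximal rank. Let $D\subset T$ be the image of $\{\pm1\}^3$. Inversions fix $D$, and the permutations of the three coordinates act faithfully on it. So Lemma~\ref{Lemma:heredity}(2) applies. In $\Spin_7$ and $\Spin_8$, the involution $e_1e_2e_3e_4$ of the Clifford algebra has the connected centralizers $\Spin_4\cdot\Spin_3$ and $\Spin_4\cdot\Spin_4$. These are the groups in (1) with $m=3$ and $m=4$, and Lemma~\ref{Lemma:heredity}(2) applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:rigid}]
By Lemma~\ref{Lemma:heredity}, we may assume that $G=\tG/C$ and that $C$ is a $2$-group. For a set $J$ of simple roots, let $\tG_J$ be the derived group of the corresponding Levi subgroup of $\tG$. It is simply-connected, and by Lemma~\ref{Lemma:heredity} the group
\[
G_J=\tG_J/(C\cap\tG_J)
\]
is rigid.

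A central involution $z\in\tG$ can be written uniquely as $z=\prod_{\alpha\in S(z)}\alpha^\vee(-1)$, where $S(z)$ is a set of simple roots; compare \cite{B-F-M}. In Bourbaki's numbering, the possibilities in a simple factor are as follows.
\[
\begin{array}{l|l}
A_{2n-1},\ C_n&\{\alpha_j\mid j\text{ odd}\}\\
B_n&\{\alpha_n\}\\
D_n&\{\alpha_{n-1},\alpha_n\}\\
D_n,\ n\text{ even}&\{\alpha_1,\alpha_3,\dots,\alpha_{n-3},\alpha_{n-1}\},\ \{\alpha_1,\alpha_3,\dots,\alpha_{n-3},\alpha_n\}\\
E_7&\{\alpha_2,\alpha_5,\alpha_7\}
\end{array}
\]
No two roots of $S(z)$ are adjacent. So $\tG_{S(z)}=(SL_2)^m$ with $m=|S(z)|$, and $z=(-1,\dots,-1)$ in this group.

Call an involution $z\in C$ \emph{minimal} if $S(z)$ is minimal under inclusion among the involutions of $C$. By induction on $|S(z)|$, every involution of $C$ is a product of minimal ones. For minimal $z$ we have $C\cap\tG_{S(z)}=\langle z\rangle$, so $|S(z)|\leq2$ by Lemma~\ref{Lemma:examples}(1). If $|S(z)|=1$, the table shows that $z$ generates the centre of a factor $\Spin_{2n+1}$ with $n\geq1$.

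Suppose that $z$ is minimal and $S(z)=\{\alpha,\alpha'\}$. We claim that both roots are isolated in the Dynkin diagram. If not, let $\beta$ be adjacent to $\alpha$, say, and put $J=\{\alpha,\beta,\alpha'\}$. Since $z$ is central, $\langle\beta,\alpha^\vee\rangle+\langle\beta,\alpha'^\vee\rangle$ is even. The component containing $\beta$ is not of type $G_2$ and has at most one double bond. So these two integers are $(-2,0)$ or $(-1,-1)$. In the first case $\tG_J=Sp_4\times SL_2$, whose centre is generated by $\alpha^\vee(-1)$ and $\alpha'^\vee(-1)$. By minimality, $G_J=(Sp_4\times SL_2)/\langle(-1,-1)\rangle$. In the second case $\tG_J$ is $SL_4$ or $Sp_6$ and $z=-1$, so $G_J$ is $SO_6$, $PSO_6$ or $PSp_6$. All these cases contradict Lemma~\ref{Lemma:examples}, and the claim follows.

Next, distinct minimal involutions $z,z'$ have disjoint sets $S(z),S(z')$. Otherwise, by minimality, both sets have two elements and their union $J$ consists of three isolated roots. The group $C\cap\tG_J$ contains $\langle z,z'\rangle$ and, by minimality, is not all of $\{\pm1\}^3$. Thus $G_J$ is the group of Lemma~\ref{Lemma:examples}(2), a contradiction.

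We have shown that each minimal involution is either the central involution of a factor $\Spin_{2n+1}$ or the element $(-1,-1)$ in a product of two factors $SL_2$, and that different ones involve different factors. The factors involved have centres of order $2$, so no involution of $C$ is the square of a central element. Hence $C$ is elementary abelian and is generated by its minimal involutions. Therefore $G$ is a direct product of groups $SO_{2n+1}$, groups $SO_4$ and simply-connected simple groups. By Lemma~\ref{Lemma:examples}(4), the diagram of a simply-connected factor contains neither $B_3$ nor $D_4$. This leaves $SL_n$, $Sp_{2n}$ and $G_2$.
\end{proof}

\section{Proof of Theorem~\ref{Theorem:main}}

Let $p$ be odd. If $G$ has no $p$-torsion, the theorem follows from Lemma~\ref{Lemma:cover} and Proposition~\ref{Proposition:free}. If $G$ has $p$-torsion, then (3) fails, and so do (1) and (2) by Proposition~\ref{Proposition:odd}.

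Let $p=2$ from now on. By \S5, each of (1) and (2) implies (3). Assume (3). A central subgroup of odd order in a product of groups from \eqref{list} lies in the product of the factors $SL_n$. Hence
\[
G'=K_0\times H_1\times\dots\times H_r,
\]
where each $H_j$ is $SO_{2n+1}$, $SO_4$ or $G_2$, and $K_0$ is a quotient of a product of groups $SL_n$ and $Sp_{2n}$ by a central subgroup of odd order. The group $K_0$ has no $2$-torsion, and it satisfies (1) by Lemma~\ref{Lemma:cover}. The individual groups $H_j$ have been studied in \cite{To1}, \cite{Pa}, \cite{Gui} and \cite{Ko-Ya}. We give arguments that also cover products and the passage from $G'$ to $G$.

We begin with the Chow ring, using open orbits as in \cite{To1}.

\begin{prop}\label{Proposition:chow}
The ring $CH^*(BG)_{(2)}$ is generated by Chern classes.
\end{prop}

\begin{proof}
Suppose that a product $L$ of general linear groups has an open orbit $L/H$ in a representation $E$. For any linear algebraic group $K$, the restriction
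\[
CH^*(B(K\times L))=CH^*_{K\times L}(E)\to CH^*_{K\times L}(L/H)=CH^*(B(K\times H))
\]
is onto. Its source is a polynomial ring over $CH^*(BK)$ on Chern classes. So if $K$ satisfies (1), then so does $K\times H$, and so does every direct factor of $K\times H$.

This applies to $H=SO_{2n+1}\times\mu_2$, the stabilizer of a non-degenerate quadratic form on $\C^{2n+1}$. It also applies to $H=G_2\times\mu_3$, the stabilizer in $GL_7$ of a general $\omega\in\Lambda^3\C^7$. Finally, let $s\in G_2$ be an involution. Its centralizers in $G_2$ and in $GL_7$ are $SO_4$ and $L=GL_3\times GL_4$. The surjection $\mathfrak{gl}_7\to\Lambda^3\C^7$, $\xi\mapsto\xi\omega$, commutes with $s$, so it is onto on $s$-invariants. Thus $L\omega$ is open in $(\Lambda^3\C^7)^s$, with stabilizer $H=SO_4\times\mu_3$. Adding the factors $H_j$ one at a time, we see that $G'$ satisfies (1).

Since $G/G'$ is a torus, $CH^*(BG')$ is the quotient of $CH^*(BG)$ by the first Chern classes of the characters of $G$. Representations of $G'$ extend to $G$. So $G$ satisfies (1), by induction on the degree.
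\end{proof}

By Lemma~\ref{Lemma:LM} and Proposition~\ref{Proposition:chow}, statement (2) will follow if the image of $BP^*(BG)$ in each $BP^*(X_n)$ consists of algebraic classes. We prove this by a version of the stratification method of \cite{Ve} and \cite{MR-Vi}.

For a smooth quasi-projective variety $X$, let $\Gamma^*(X)$ be the quotient of $BP^*(X)$ by the subgroup of algebraic classes. It is invariant under affine bundles and satisfies the projective bundle formula, because $\Omega^*$ and $BP^*$ do. If $Z\subset X$ is smooth and closed of codimension $c$, the sequence
\begin{equation}\label{localization}
\Gamma^{*-2c}(Z)\to\Gamma^*(X)\to\Gamma^*(X\setminus Z)\tag{$\dagger$}
\end{equation}
is exact. This follows from the Gysin sequence in $BP$ and the surjectivity of $\Omega^*(X)\to\Omega^*(X\setminus Z)$ \cite{Le-Mo}.

We say that a linear algebraic group $K$ has \emph{property} (A) if, for each $i$, the tower $\Gamma^i(U_n/K)$ is pro-zero. This means that for each $n$ the map to the $n$-th term from some later term is zero. It suffices to prove that $G$ has property (A).

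Up to pro-isomorphism the tower does not depend on the faithful representation, and for a product of groups we may use the product of their approximations. Indeed, Jouanolou's device replaces each approximation by a smooth affine variety. A $K$-torsor over an affine variety is induced from a sufficiently late term of any of these towers, and two classifying maps become $\mathbb{A}^1$-homotopic in a later term; compare the proof of \cite[Theorem 1.3]{To1}.

Call a linear algebraic group $H$ \emph{good} if $K\times H$ has property (A) whenever $K$ does. Products of good groups are good, and good groups have property (A). By invariance under affine bundles, a group is good if a Levi factor of it is good.

\begin{lemma}\label{Lemma:mu}
The groups $\Gm$ and $\mu_2$ are good.
\end{lemma}

\begin{proof}
For $\Gm$ this follows from the projective bundle formula. For $\mu_2$, let $X$ be an approximation of $BK$, and put $M=BP^*(X)$ and $R_n=(\C^n\setminus0)/\mu_2$. The Gysin sequence embeds the cokernel of
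\[
BP^*(X\times\PP^{n-1})\to BP^*(X\times R_n)
\]
in the kernel of multiplication by $[2](t)$ on $M[t]/(t^n)$. In view of the case of $\Gm$, it is enough to show that for fixed $X$ these kernels form a pro-zero tower. By Landweber's filtration theorem \cite{La2}, the module $M$ has a finite filtration whose quotients are shifts of modules $BP^*/(v_0,\dots,v_{k-1})$, where $k\geq0$ and $v_0=2$. So we may replace $M$ by such a quotient. Then the leading term of $[2](t)$ is $v_kt^{2^k}$, and $v_k$ is not a zero divisor. The kernel therefore consists of multiples of $t^{n-2^k}$ for $n\geq2^k$, and the tower is pro-zero.
\end{proof}

\begin{lemma}\label{Lemma:orbits}
Let $Y$ be a smooth connected projective $H$-variety with an ample equivariant line bundle. Suppose that $Y$ has finitely many orbits, that all stabilizers are good, and that $CH_H^{\dim Y}(Y)$ contains a class of odd degree. Then $H$ is good.
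\end{lemma}

\begin{proof}
Let $K$ have property (A) and act trivially on $Y$. Form $\pi\colon Y_n\to X_n$ for the group $K\times H$. The stratum of $Y_n$ belonging to an orbit $H/H_y$ is $U_n/(K\times H_y)$. Removing closed orbits one at a time and using \eqref{localization}, we find that each tower $\Gamma^i(Y_n)$ is pro-zero.

Lift the class of odd degree to $\xi\in\Omega^{\dim Y}(Y_n)$. Then $\pi_*\xi$ is an odd integer plus a nilpotent element, so it is a unit in $\Omega^*(X_n)_{(2)}$. If $y\in BP^*(X_n)$ and $\pi^*y$ is algebraic, then $y\cdot\pi_*\xi=\pi_*(\pi^*y\cdot\xi)$ is algebraic, and hence so is $y$. Thus $\Gamma^i(X_n)$ injects into $\Gamma^i(Y_n)$.
\end{proof}

\begin{prop}
The groups $K_0$, $SO_m$ and $G_2$ are good.
\end{prop}

\begin{proof}
We apply Lemma~\ref{Lemma:orbits} repeatedly, starting from Lemma~\ref{Lemma:mu}. For $K_0$ we take the flag variety, which has a class of odd degree because $K_0$ has no $2$-torsion.

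On the projective space of a representation, a power of the hyperplane class has degree $1$. For $m\geq2$, the group $O_m$ has two orbits on $\PP^{m-1}$, and the Levi factors of the stabilizers are $\mu_2\times O_{m-1}$ and $\Gm\times O_{m-2}$. So all $O_m$ are good, by induction. For $m\geq3$, the group $SO_m$ has the same two orbits, with Levi factors $O_{m-1}$ and $\Gm\times SO_{m-2}$. So all $SO_m$ are good. The group $N_2$ of monomial matrices in $GL_2$ has two orbits on $\PP^1$, with stabilizers $\Gm^2$ and $\Gm\times\mu_2$. So $N_2$ is good.

For $G_2$, let $Y$ be the wonderful compactification \cite{DC-Pr} of the split symmetric space $G_2/SO_4$. It is smooth and projective and has four orbits. The open orbit is $G_2/SO_4$ and the closed orbit is the flag variety. Each of the other two is fibred over $G_2/P$, for a maximal parabolic subgroup $P$, with fibre $PGL_2/O_2$. Both maximal parabolic subgroups have Levi factor $GL_2$. So the stabilizers have Levi factors $SO_4$, $N_2$, $N_2$ and $\Gm^2$, all of which are good. The top Chern class of the tangent bundle has degree
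\[
\chi(Y)=3+6+6+12=27,
\]
which is odd. Hence $G_2$ is good.
\end{proof}

It follows that $G'$ has property (A). We can pass from $G'$ to $G$ through inclusions $K'\subset K$ in which $K'$ is the kernel of a surjective character $\lambda\colon K\to\Gm$. Applying \eqref{localization} to the zero section of the line bundle of $\lambda$, we get an exact sequence
\[
\Gamma^{i-2}(U_n/K)\xrightarrow{\ c_1(\lambda)\ }\Gamma^i(U_n/K)\to\Gamma^i(U_n/K').
\]
Suppose that $K'$ has property (A), and fix $i$, $n$ and $k$. Using this sequence $k$ times, we see that the image of $\Gamma^i(U_{n'}/K)$ in $\Gamma^i(U_n/K)$ consists of multiples of $c_1(\lambda)^k$ when $n'$ is large. Since $c_1(\lambda)$ is nilpotent on $U_n/K$, the group $K$ has property (A). Therefore $G$ has property (A), and (2) holds. This proves Theorem~\ref{Theorem:main}.

\end{document}
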